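\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\title[The Bowditch boundary as a Martin boundary]{A short proof that Bowditch boundaries with nilpotent cusps carry Ahlfors-regular harmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Nandi characterizes the relatively hyperbolic groups with virtually nilpotent parabolic subgroups. They are the ones whose cusped graph carries a random walk with the Bowditch boundary as Martin boundary, and with an Ahlfors-regular conformal density as harmonic measure. We give a short proof, which includes proofs of the Ancona inequality and of the identification of the Martin boundary. The cusps enter the construction only through two elementary bounds for an explicit walk. Ahlfors-regularity follows from conformality and the fact that every harmonic measure has mass one, with no estimate inside horoballs.
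\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a non-uniform lattice acting on real hyperbolic space. The Martin boundary of Brownian motion is the sphere at infinity, which is also the Bowditch boundary of $\Gamma$. The exit distributions form an Ahlfors-regular conformal density. One does not need to locate the cusps of $\Gamma$ to check this, because Brownian motion looks the same from every point.

Nandi \cite{Nan} found a discrete counterpart for every group hyperbolic relative to virtually nilpotent subgroups, using a random walk on a cusped graph. That graph has unbounded degree, and his proof follows the walk and the harmonic measure through the horoballs in some detail. Our aim is to show that, as for the lattice, the cusps can be forgotten almost at once. It is enough to have two bounds on the transition densities which hold uniformly at all vertices.

\subsection*{Main results}
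For a hyperbolic graph $X$ with graph metric $\rho_X$, let $\mathcal D(X)$ denote the quasiruled metrics on $X$ quasiisometric to $\rho_X$ (definitions are in \S\ref{prelim}). We prove the following, which is \cite[Theorem 0.1]{Nan}.

\begin{thm}[Nandi]\label{main}
Let $\Gamma$ be a finitely generated non-elementary relatively hyperbolic group, with finitely generated parabolic subgroups $H_1,\dots,H_l$ and cusped graph $X$. The following are equivalent.
\begin{enumerate}
\item Some random walk on $X$ has the Bowditch boundary of $\Gamma$ as its Martin boundary, and its harmonic measure is an Ahlfors-regular, $\Gamma$-equivariant conformal density for a metric in $\mathcal D(X)$.
\item Every $H_i$ is virtually nilpotent.
\end{enumerate}
\end{thm}

As in \cite{Nan}, the walk we construct is $\Gamma$-invariant, reversible and nearest-neighbour. For a reversible chain $(X,P,m)$, write
\[
k_n(x,y)=\frac{p^{(n)}(x,y)}{m(y)}=k_n(y,x)
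\]
for the transition densities. The implication $(2)\Rightarrow(1)$ goes through a statement in which no group is needed.

\begin{thm}\label{general}
Let $(X,P,m)$ be a reversible nearest-neighbour chain on a connected, locally finite hyperbolic graph. Suppose there are $\theta\in(0,1)$ and $J\geq1$ such that
\begin{align}
k_n(x,y)&\lesssim\theta^n &&\text{for all $x,y\in X$ and $n\geq1$},\tag{A}\label{A}\\
\max_{1\leq j\leq J}k_j(x,y)&\gtrsim1 &&\text{whenever $\rho_X(x,y)\leq2$}.\tag{B}\label{B}
\end{align}
Then the Martin compactification is $X\cup\partial X$, and every boundary point is minimal. The harmonic measure is an Ahlfors-regular conformal density of dimension one for a hyperbolic metric $\rho_G\in\mathcal D(X)$. If a group of automorphisms of $X$ preserves $P$ and $m$, then it preserves $\rho_G$, and the density is equivariant.
\end{thm}

The proof is shorter than the one in \cite{Nan} in four places.

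First, the depth of our walk in a horoball is a birth-and-death chain with constant drift towards $\Gamma$. So \eqref{A} follows from Kesten's theorem and the Cauchy--Schwarz inequality. This replaces the isoperimetric inequality and the subadditivity argument for $\ell^1\to\ell^\infty$ bounds in \cite{Nan}.

Second, we omit the time-zero term from the Green function. The resulting kernel satisfies the Harnack and Ancona inequalities in their usual form, without exceptions on the diagonal. The Ancona inequality and the identification of the Martin boundary, for which \cite{Nan} refers to an adaptation of \cite{Woe}, can then be proved briefly and in full.

Third, the shadow lemma in \cite[\S5]{Nan} starts from Sullivan's lemma at orbit points, and reaches the other points by covering cosets and summing over annuli. We observe that the upper bound for shadows is immediate at \emph{every} vertex, since all the harmonic measures have mass one. The lower bound is then the upper bound with the two vertices exchanged.

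Fourth, $(1)\Rightarrow(2)$ is obtained by adding up the measures of the translates of one compact set. This gives polynomial growth directly, and avoids the Bonk--Schramm embedding theorem \cite{BS} and the theorem of Dahmani--Yaman \cite{DY}. It uses only the existence of a non-zero equivariant conformal density.

The further results of \cite{Nan}, on drift, entropy and dimension, are not treated here.

\subsection*{Short survey}
The closest work is \cite{Nan}. We take from it the idea of giving a vertex in a horoball a mass inversely proportional to its degree, and of dividing the Green function by that mass. Our walk is a variant of the one defined there. For walks on the group itself the Martin boundary is in general larger than the Bowditch boundary; see \cite{DGGP,GGPY}. Reversible walks on other hyperbolic graphs, with a prescribed doubling space as Martin boundary, were studied by Kong--Lau--Wong \cite{KLW}.

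For hyperbolic graphs of bounded degree the Martin boundary was identified by Ancona \cite{Anc}. Our proof of his inequality is a version of the induction over a string of growing balls due to Gou\"ezel--Lalley \cite{GL}; see also \cite{Gou,GGPY}. Our proof of minimality is a form of the oscillation argument used with boundary Harnack principles, as in \cite{AS,Anc}. The Green metric comes from Blach\`ere--Brofferio \cite{BB}. Its hyperbolicity and its use for harmonic measures are due to Blach\`ere--Ha\"issinsky--Mathieu \cite{BHM}.

The shadow lemma, and the bound on orbit growth by the dimension of a conformal density, go back to Sullivan \cite{Sul}. The role of the total mass of a density away from the orbit is familiar from Roblin's shadow principle \cite{Rob}. Benoist--Hulin \cite{BeH} obtained uniform bounds for harmonic measures on pinched Hadamard manifolds, with no group present. For Patterson--Sullivan measures, shadows of points in cusps do in general involve a correction depending on the depth \cite{SV,BT,KO}.

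\subsection*{Structure of the paper}
Definitions and the classical results we quote are in \S\ref{prelim}. The walk is defined in \S\ref{walk}, where \eqref{A} and \eqref{B} are checked. Theorem \ref{general} is proved in \S\S\ref{martin}--\ref{shadows}, which treat in turn the Martin boundary, conformality and Ahlfors-regularity. The proof of Theorem \ref{main} closes \S\ref{shadows}.

Constants implied by $\lesssim$, $\approx$ and $O(1)$ depend only on the fixed data (graph, chain, visual parameter), unless a subscript says otherwise.

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolic spaces}
We identify a graph $X$ with its vertex set. The notation $[x,y]$ always means a $\rho_X$-geodesic, viewed as a sequence of vertices. Let $X$ be connected and locally finite, with $\delta$-thin triangles, $\delta\geq1$. Then $X\cup\partial X$ is compact and metrizable, and every vertex is joined to every boundary point by a geodesic ray. We use the following standard facts \cite[Chapter III.H]{BH}.
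\begin{itemize}
\item (Divergence, \cite[III.H.1.6]{BH}.) If a path of length $\ell\geq1$ joins $x$ to $z$, then every vertex of $[x,z]$ is within $\delta\log_2\ell+1$ of the path.
\item (Morse lemma.) A quasigeodesic stays within bounded distance of a geodesic with the same endpoints. The bound depends only on $\delta$ and the quasigeodesic constants.
\end{itemize}

For any metric $\rho$ on $X$, put $(y|z)_x=\frac12(\rho(x,y)+\rho(x,z)-\rho(y,z))$. The metric is \emph{hyperbolic} if
\begin{equation}\label{hyp}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-O(1).
\end{equation}
In that case the product and \eqref{hyp} extend to boundary points $x,y,z$. For small $\epsilon>0$ there are \emph{visual metrics} $d_{w,\epsilon}(\xi,\eta)\approx e^{-\epsilon(\xi|\eta)_w}$ on the boundary \cite[III.H.3]{BH}.

A metric $\rho$ is \emph{quasiruled} if, for some fixed quasigeodesic constants, any two points are joined by a quasigeodesic, and $(x|z)_y=O(1)$ whenever $x,y,z$ lie in this order on such a quasigeodesic.

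\subsection{Conformal densities}
The Busemann function $\beta_\xi(x,y)$ of a hyperbolic metric $\rho$ is the supremum of $\limsup_n(\rho(x,z_n)-\rho(y,z_n))$ over sequences $z_n\to\xi$. Thus $|\beta_\xi(x,y)|\leq\rho(x,y)$. A \emph{conformal density} of dimension $\alpha>0$ is a family $\{\nu_x\}_{x\in X}$ of non-zero finite Borel measures on $\partial X$ with
\[
\frac{d\nu_x}{d\nu_y}(\xi)=e^{-\alpha\beta_\xi(x,y)}.
\]
It is \emph{$\Gamma$-equivariant} if $g_*\nu_x=\nu_{gx}$ for $g\in\Gamma$. It is \emph{Ahlfors-regular} if, for some $Q>0$, balls of radius $r\leq1$ in a visual metric have $\nu_x$-measure comparable to $r^Q$.

\subsection{Relatively hyperbolic groups}\label{groups}
Let $\Gamma$ and $H_1,\dots,H_l$ be as in Theorem \ref{main}; parabolic subgroups are infinite by definition. Fix a finite symmetric generating set $S$ such that $S\cap H_i$ generates $H_i$. Write $|g|$ for the word length with respect to $S$, and set
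\[
B_i(r)=\{h\in H_i:|h|\leq r\}.
\]
The following facts about groups are used.
\begin{itemize}
\item $\Gamma$ acts on its Bowditch boundary as a convergence group. The limit set of $H_i$ is a single point $\xi_i$, which is not fixed by $\Gamma$. The action of $H_i$ on the complement of $\xi_i$ is properly discontinuous \cite{Bow,Tuk}.
\item $\Gamma$ contains a non-abelian free group \cite{Tuk}. By Kesten's theorem \cite{Kes}, the operator of the simple random walk on $(\Gamma,S)$ therefore has norm $\kappa<1$ on $\ell^2(\Gamma)$.
\item Each $H_i$ is undistorted in $\Gamma$ \cite{Os}. If it is virtually nilpotent, the theorem of Bass and Guivarc'h \cite{Bass,Gui} then gives $d_i\geq1$ with
\begin{equation}\label{growth}
\#B_i(r)\approx r^{d_i}\qquad(r\geq1/3).
\end{equation}
\item A finitely generated group of polynomial growth is virtually nilpotent \cite{Gr}.
\end{itemize}

\subsection{Random walks and the Martin boundary}\label{walks}
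A chain $(X,P,m)$, with $m>0$, is \emph{reversible} if $m(x)p(x,y)=m(y)p(y,x)$. It is \emph{nearest-neighbour} if $p(x,y)=0$ for $\rho_X(x,y)>1$. We write $Y_n$ for its position at time $n$. A function $f$ is \emph{harmonic} if $Pf=f$ and \emph{superharmonic} if $Pf\leq f$.

Suppose the chain is irreducible and transient, and fix $o\in X$. In the \emph{Martin compactification}, a sequence $z_n$ leaving every finite set converges exactly when the functions
\[
x\longmapsto\frac{\sum_{j\geq0}p^{(j)}(x,z_n)}{\sum_{j\geq0}p^{(j)}(o,z_n)}
\]
converge pointwise. A boundary point $\xi$ is identified with the limit function $K_\xi$. It is \emph{minimal} if $K_\xi$ is harmonic and every harmonic $f$ with $0\leq f\leq K_\xi$ is a multiple of $K_\xi$.

By the Doob--Hunt convergence theorem \cite[\S24]{Woe}, $Y_n$ converges almost surely to a point of the Martin boundary. The laws $\nu_x$ of the limit under $\p_x$ form the \emph{harmonic measure}. They are probability measures, and
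\begin{equation}\label{doob}
\frac{d\nu_x}{d\nu_y}(\xi)=\frac{K_\xi(x)}{K_\xi(y)}.
\end{equation}

\section{A random walk on the cusped graph}\label{walk}

\subsection{The cusped graph}
Fix $a>1$. The cusped graph $X$ of \cite{Nan} has as vertices the elements of $\Gamma$ and the triples $(g,i,n)$ with $g\in\Gamma$, $1\leq i\leq l$ and $n\geq1$. We put $(g,i,0)=g$ and call $n$ the \emph{depth}. The edges are those of the Cayley graph, together with
\[
(g,i,n)\sim(gh,i,n')\qquad\text{for } |n-n'|\leq1,\quad h\in B_i\big(a^{\max\{n,n'\}}\big).
\]
The graph is connected and locally finite, and $\Gamma$ acts on it by left multiplication. Multiplying depths by $\log_2a$ and rounding gives an equivariant quasiisometry to the graph of Groves--Manning. Hence $X$ is hyperbolic and $\partial X$ is the Bowditch boundary \cite{GM,Bow}.

\subsection{Construction of the walk}
For the rest of this section the $H_i$ are virtually nilpotent. Put $q_i=a^{-d_i}<1$. Define symmetric conductances by
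\[
c(g,gs)=1\quad(s\in S),\qquad
c\big((g,i,n-1),(gh,i,n)\big)=\frac{q_i^n}{\#B_i(a^n)}\quad\big(n\geq1,\ h\in B_i(a^n)\big),
\]
with $c=0$ on all other pairs. Let $m(x)=\sum_yc(x,y)$ and $p(x,y)=c(x,y)/m(x)$. Then
\[
m(g)=\#S+\sum_iq_i,\qquad m(g,i,n)=q_i^n(1+q_i)\quad(n\geq1).
\]
The chain $(X,P,m)$ is irreducible, reversible, nearest-neighbour and $\Gamma$-invariant. By \eqref{growth} we have $\#B_i(a^n)\approx q_i^{-n}$, so
\begin{equation}\label{kone}
k_1(x,y)=\frac{c(x,y)}{m(x)m(y)}\approx1\qquad\text{whenever }c(x,y)>0.
\end{equation}

\subsection{The two bounds}

\begin{lem}[Upper bound]\label{lemA}
The walk satisfies \eqref{A}.
\end{lem}

\begin{proof}
Let $f\in\ell^2(X,m)$. Write $u_{i,n}$ for the $\ell^2(\Gamma)$-norm of $g\mapsto f(g,i,n)$, and $u_0=u_{i,0}$. Apply Kesten's bound to the Cayley edges. Apply the Cauchy--Schwarz inequality to each sum $\sum_gf(g,i,n-1)f(gh,i,n)$. For any $\lambda>0$ this gives
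\begin{align*}
|\langle Pf,f\rangle_m|=\Big|\sum_{x,y}c(x,y)f(x)f(y)\Big|
&\leq\kappa\,\#S\,u_0^2+\sum_i\sum_{n\geq1}2q_i^n\,u_{i,n-1}u_{i,n}\\
&\leq\Big(\kappa\,\#S+\lambda\sum_iq_i\Big)u_0^2+\sum_i\sum_{n\geq1}q_i^n\big(\lambda^{-1}+\lambda q_i\big)u_{i,n}^2,
\end{align*}
where we used $2uv\leq\lambda u^2+\lambda^{-1}v^2$. For $\lambda$ slightly larger than $1$ we have
\[
\kappa\,\#S+\lambda\sum_iq_i<\#S+\sum_iq_i,\qquad\lambda^{-1}+\lambda q_i<1+q_i\quad(1\leq i\leq l).
\]
So the last line is at most $\theta\|f\|_m^2$ for a fixed $\theta\in(0,1)$. Since $P$ is self-adjoint, $\|P\|\leq\theta$.

By \eqref{kone}, $k_1\lesssim1$, and hence $\|k_1(\cdot,x)\|_m^2=\sum_zp(x,z)k_1(x,z)\lesssim1$. For $n\geq2$ it follows that
\[
k_n(x,y)=\big\langle P^{n-2}k_1(\cdot,y),\,k_1(\cdot,x)\big\rangle_m\lesssim\theta^n.\qedhere
\]
\end{proof}

\begin{lem}[Lower bound]\label{lemB}
The walk satisfies \eqref{B}.
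\end{lem}

\begin{proof}
Let $\rho_X(x,y)\leq2$. Modulo $\Gamma$ there are finitely many such pairs with $x$ of depth at most $2$, and irreducibility covers these. Otherwise $x=(g,i,n)$ and $y=(g',i,n')$, with $|n-n'|\leq2$ and $g^{-1}g'\in B_i(2a^{n+2})$. Fix an integer $L\geq3$ with $a^L\geq6a^2$, and consider the sequence
\[
x=(g,i,n),\ (g,i,n+1),\ \dots,\ (g,i,n+L),\ (g',i,n+L-1),\ \dots,\ (g',i,n')=y.
\]
It has $j\leq2L+2$ steps. Replace each inner term $(w,i,r)$ by an arbitrary $(wh,i,r)$ with $h\in B_i(a^r/3)$. By \eqref{growth}, the possible replacements of a term form a set of $m$-mass $\approx1$.

Since $|g^{-1}g'|\leq a^{n+L}/3$, consecutive terms of depths $r-1$ and $r$ differ by an element of $B_i(a^r)$, whatever the choices. So \eqref{kone} applies to every step. Restricting the sum
\[
k_j(x,y)=\sum_{x_1,\dots,x_{j-1}}k_1(x,x_1)\,m(x_1)\,k_1(x_1,x_2)\cdots m(x_{j-1})\,k_1(x_{j-1},y)
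\]
to these sequences gives $k_j(x,y)\gtrsim1$.
\end{proof}

\section{The visual boundary as a Martin boundary}\label{martin}

From now until \S\ref{end}, $(X,P,m)$ is any chain as in Theorem \ref{general}. It is irreducible by \eqref{B} and transient by \eqref{A}. We work with the symmetric kernel
\[
G(x,y)=\sum_{n\geq1}k_n(x,y).
\]
For $z\notin\{x,o\}$, the Martin kernel of \S\ref{walks} equals $G(x,z)/G(o,z)$. If $T\geq0$ is the time of the first visit to a set of vertices, the strong Markov property gives
\begin{equation}\label{entry}
G(x,y)=\E_x\big[G(Y_T,y);\,T<\infty\big]+\frac1{m(y)}\sum_{n\geq1}\p_x[Y_n=y,\ T\geq n].
\end{equation}

\subsection{A Harnack inequality}
Let $\mathcal S$ be the set of functions $Pu$, where $u\geq0$ is superharmonic. These functions are themselves superharmonic. The set $\mathcal S$ contains every non-negative harmonic function. It also contains every $G(\cdot,y)$, as one sees by taking $u=\sum_{n\geq0}k_n(\cdot,y)$.

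\begin{lem}[Harnack inequality]\label{harnack}
There is $\Lambda>1$ such that, for all $f\in\mathcal S$ and $x,y\in X$:
\begin{enumerate}
\item $f(x)\leq\Lambda^{\rho_X(x,y)}f(y)$;
\item $\Lambda^{-\rho_X(x,y)}\lesssim G(x,y)\lesssim\theta^{\rho_X(x,y)}$;
\item $f(x)\gtrsim G(x,y)f(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to treat neighbours $x,y$. If $p(x,z)>0$ then $\rho_X(y,z)\leq2$, so \eqref{A} and \eqref{B} give $p(x,z)\lesssim m(z)\lesssim\sum_{j=1}^Jp^{(j)}(y,z)$. For $u\geq0$ superharmonic we get
\[
Pu(x)\lesssim\sum_{j=1}^JP^ju(y)\leq J\cdot Pu(y).
\]

(2) By \eqref{B}, $G(y,y)\gtrsim1$, and (1) gives the lower bound. The upper bound follows from \eqref{A}, because $k_n(x,y)=0$ for $n<\rho_X(x,y)$.

(3) Let $T$ be the first visit to the closed unit ball about $y$. If $Y_n=y$ with $n\geq1$, then $T<n$. So the last sum in \eqref{entry} vanishes, and $G(x,y)\lesssim\p_x[T<\infty]$ by (2). Optional stopping and (1) now give
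\[
f(x)\geq\E_x[f(Y_T);\,T<\infty]\gtrsim f(y)\,\p_x[T<\infty]\gtrsim G(x,y)f(y).\qedhere
\]
\end{proof}

\subsection{The Ancona inequality}

\begin{thm}[Ancona inequality]\label{ancona}
If $y$ is within distance $r$ of $[x,z]$, then
\[
G(x,z)\approx_rG(x,y)\,G(y,z).
\]
\end{thm}

\begin{proof}
Lemma \ref{harnack}(3) gives $\gtrsim$. For $\lesssim$, Lemma \ref{harnack}(1) lets us assume $y\in[x,z]$. Parametrize the geodesic as $\gamma(t)$, $-s_0\leq t\leq t_0$, with $\gamma(0)=y$. Let $D_t$ be the closed ball of radius $|t|/4$ about $\gamma(t)$. For integers $0\leq s\leq s_0$ and $0\leq t\leq t_0$, put
\[
M(s,t)=\max\left\{\frac{G(u,v)}{G(u,y)G(y,v)}:\ u\in D_{-s},\ v\in D_t\right\}.
\]
We must bound $M(s_0,t_0)$.

Suppose $t\geq\max\{s,1\}$ and put $t'=\lfloor t/2\rfloor$. Take $u\in D_{-s}$ and $v\in D_t$. We apply \eqref{entry} to $G(v,u)$, with $T$ the first visit to $D_{t'}$. By the definition of $M(s,t')$, and then by \eqref{entry} for $G(v,y)$, the first term is at most
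\[
M(s,t')\,G(u,y)\,\E_v[G(Y_T,y);\,T<\infty]\leq M(s,t')\,G(u,y)\,G(y,v).
\]

A trajectory contributing to the second term goes from $v$ to $u$ in $n$ steps, and avoids $D_{t'}$ before time $n$. Extend it by $[\gamma(t),v]$ and $[u,\gamma(-s)]$. These two segments are at distance at least $t-t'-t/4$ and $s+t'-s/4$ from $\gamma(t')$, and both numbers are at least $t'/4$. So we have a path of length at most $n+t$ from $\gamma(t)$ to $\gamma(-s)$, at distance at least $t'/4$ from $\gamma(t')$. By divergence, $t'/4\leq\delta\log_2(n+t)+1$, and therefore
\[
n\geq N_t:=2^{(t-9)/(8\delta)}-t.
\]
By \eqref{A}, the second term is $\lesssim\theta^{N_t}$. Also $G(u,y)G(y,v)\gtrsim\Lambda^{-3t}$ by Lemma \ref{harnack}(2). Altogether,
\[
M(s,t)\leq M(s,\lfloor t/2\rfloor)+\varepsilon_t,\qquad\varepsilon_t=C\Lambda^{3t}\theta^{N_t},
\]
for a constant $C$. Since $N_t$ grows exponentially, $\sum_t\varepsilon_t<\infty$.

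By symmetry, $M(s,t)\leq M(\lfloor s/2\rfloor,t)+\varepsilon_s$ when $s\geq\max\{t,1\}$. Start at $(s_0,t_0)$ and keep halving the larger coordinate until $(0,0)$ is reached. Each $\varepsilon_t$ occurs at most once for each coordinate, so
\[
M(s_0,t_0)\leq M(0,0)+2\sum_{t\geq1}\varepsilon_t=\frac1{G(y,y)}+2\sum_{t\geq1}\varepsilon_t\lesssim1.\qedhere
\]
\end{proof}

\subsection{The Martin boundary}

\begin{thm}[Martin boundary]\label{boundary}
The identity of $X$ extends to a homeomorphism from $X\cup\partial X$ onto the Martin compactification. Every boundary point is minimal.
\end{thm}

\begin{proof}
Fix $\xi\in\partial X$ and a geodesic ray $(y_j)$ from $o$ to $\xi$. By Lemma \ref{harnack}(1), every sequence $z_n\to\xi$ has a subsequence along which $G(\cdot,z_n)/G(o,z_n)$ converges pointwise. Let $K$ be such a limit. It is positive and $K(o)=1$. It is harmonic, because $X$ is locally finite and $G(\cdot,z_n)$ is harmonic outside the unit ball about $z_n$.

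Fix $x$. If $j$ is large in terms of $x$, and $n$ is large in terms of $j$, thinness of triangles puts $y_j$ within a distance of $[x,z_n]$ that depends only on $\delta$. Theorem \ref{ancona} gives
\begin{equation}\label{factor}
K(x)\approx G(x,y_j)\,K(y_j)\qquad\text{for all large }j,
\end{equation}
with constants independent of $x$. For a harmonic $f\geq0$, divide the inequality $f(x)\gtrsim G(x,y_j)f(y_j)$ by \eqref{factor} and take the infimum over $x$. This gives
\begin{equation}\label{inf}
\limsup_{j\to\infty}\frac{f(y_j)}{K(y_j)}\lesssim\inf_X\frac fK.
\end{equation}

\emph{Minimality.} Let $f$ be harmonic with $\varphi=f/K$ bounded. Apply \eqref{inf} to $f-(\inf\varphi)K$ and to $(\sup\varphi)K-f$. In both cases the right side is zero. So $\varphi(y_j)$ tends both to $\inf\varphi$ and to $\sup\varphi$, and $\varphi$ is constant.

\emph{Convergence.} By \eqref{factor} at $x$ and at $o$, we have $K(x)\approx G(x,y_j)/G(o,y_j)$ for large $j$. Any other limit $K'$ at $\xi$ satisfies the same estimate. Thus $K'/K$ is bounded, hence constant, hence equal to $1$. So $G(\cdot,z)/G(o,z)$ has a limit $K_\xi$ as $z\to\xi$.

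\emph{Injectivity.} By \eqref{factor} and Lemma \ref{harnack}(2), $K_\xi(y_j)\approx1/G(o,y_j)\to\infty$. If $z_n\to\eta\neq\xi$, then $[y_j,z_n]$ meets a fixed ball about $o$ for all large $j$ and $n$. Theorem \ref{ancona} gives $K_\eta(y_j)\lesssim_{\xi,\eta}G(y_j,o)\to0$. Hence $K_\eta\neq K_\xi$.

We have extended the identity of $X$ to an injective map between two metrizable compactifications of $X$. It is continuous along sequences in the dense subset $X$, so it is continuous. Its image is compact and dense, so it is a homeomorphism.
\end{proof}

\section{Conformality of the harmonic measure}\label{conformal}

\subsection{A Green metric}
By Lemma \ref{harnack} there is $C_0\geq1$ such that $G\leq C_0$ and $G(x,y)G(y,z)\leq C_0G(x,z)$ for all $x,y,z$. Define $\rho_G(x,x)=0$ and
\[
\rho_G(x,y)=1+\log C_0-\log G(x,y)\qquad(x\neq y).
\]
By the choice of $C_0$ this is a metric, and distinct points are at distance at least $1$. From here on, Gromov products and Busemann functions refer to $\rho_G$.

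\begin{lem}\label{metric}
The metric $\rho_G$ belongs to $\mathcal D(X)$. It is hyperbolic, with boundary $\partial X$.
\end{lem}

\begin{proof}
Lemma \ref{harnack}(2) shows that $\rho_G\approx\rho_X$, and that $\rho_G=-\log G+O(1)$ also on the diagonal. Theorem \ref{ancona} then reads
\begin{equation}\label{additive}
\rho_G(x,z)=\rho_G(x,y)+\rho_G(y,z)+O_r(1)\qquad\text{if }\dist_{\rho_X}(y,[x,z])\leq r.
\end{equation}
The two metrics have the same quasigeodesics. By the Morse lemma and \eqref{additive}, $\rho_G$ is quasiruled.

Next we check that
\begin{equation}\label{product}
(x|z)_w=\dist_{\rho_G}(w,[x,z])+O(1).
\end{equation}
For every $y\in[x,z]$, the triangle inequality and \eqref{additive} give $(x|z)_w\leq\rho_G(w,y)+O(1)$. Some $y\in[x,z]$ lies within $\delta+1$ of both $[w,x]$ and $[w,z]$. For this $y$, three applications of \eqref{additive} give $(x|z)_w=\rho_G(w,y)+O(1)$. This proves \eqref{product}.

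Since $[x,z]$ lies in the $\delta$-neighbourhood of $[x,y]\cup[y,z]$ for any $y$, \eqref{product} implies \eqref{hyp}. Formula \eqref{product} also holds for $\rho_X$ and its Gromov product. So each of the two products is bounded by an affine function of the other, and they define the same boundary with the same topology.
\end{proof}

\subsection{The Busemann function}
By Theorem \ref{boundary}, $\rho_G(x,z)-\rho_G(y,z)$ converges as $z\to\xi\in\partial X$, and the limit is $\beta_\xi(x,y)=-\log(K_\xi(x)/K_\xi(y))$. Therefore \eqref{doob} says that
\begin{equation}\label{conf}
\frac{d\nu_x}{d\nu_y}(\xi)=e^{-\beta_\xi(x,y)}.
\end{equation}
That is, the harmonic measure is a conformal density of dimension one. For $x,y\in X$ and $\eta\in\partial X$, passing to the limit in the definition of the Gromov product gives
\begin{equation}\label{identities}
2(y|\eta)_x=\rho_G(x,y)+\beta_\eta(x,y),\qquad(y|\eta)_x+(x|\eta)_y=\rho_G(x,y).
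\end{equation}

\section{The shadow lemma}\label{shadows}

\subsection{Shadows of arbitrary vertices}
For $x,y\in X$ and $t\in\mathbb R$, let
\[
U_x(y,t)=\{\eta\in\partial X:(y|\eta)_x\geq t\}.
\]
This set is closed, because $\beta_\eta(x,y)$ is continuous in $\eta$.

\begin{lem}[Shadow lemma]\label{shadow}
There is $R>0$ such that, for all $x,y\in X$ and $t\in\mathbb R$:
\begin{enumerate}
\item $\nu_x(U_x(y,t))\lesssim e^{-t}$;
\item $\nu_x\big(U_x(y,\rho_G(x,y)-R)\big)\geq\frac12e^{-\rho_G(x,y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $0\leq t\leq\rho_G(x,y)$: for smaller $t$ the bound is trivial, and for larger $t$ the set is empty. Choose $w\in[x,y]$ with $\rho_G(x,w)=t+O(1)$. By \eqref{additive}, $(w|y)_x=t+O(1)$. For $\eta\in U_x(y,t)$, \eqref{hyp} gives $(w|\eta)_x\geq t-O(1)$, and so $\beta_\eta(x,w)\geq t-O(1)$ by \eqref{identities}. Since $\nu_w$ has mass one, \eqref{conf} gives
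\[
\nu_x(U_x(y,t))=\int_{U_x(y,t)}e^{-\beta_\eta(x,w)}\,d\nu_w(\eta)\lesssim e^{-t}.
\]

(2) Let $U=U_x(y,\rho_G(x,y)-R)$. By \eqref{identities}, the complement of $U$ lies in $U_y(x,R)$. Apply (1) with $x$ and $y$ exchanged. For a large enough $R$, independent of $x$ and $y$, this set has $\nu_y$-measure at most $1/2$. Hence $\nu_y(U)\geq1/2$, and $\nu_x(U)\geq e^{-\rho_G(x,y)}\nu_y(U)$ by \eqref{conf}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
The metric $\rho_G$ is defined in terms of $P$ and $m$, and $\nu_x$ is the law of $\lim Y_n\in\partial X$. So the assertions about automorphisms are immediate. By Theorem \ref{boundary}, Lemma \ref{metric} and \eqref{conf}, only Ahlfors-regularity remains.

Let $B$ be a $d_{x,\epsilon}$-ball with centre $\xi$ and radius $r=e^{-\epsilon t}$, $t\geq0$. Given a constant $b>0$, choose $y$ on a geodesic ray from $x$ to $\xi$ with $\rho_G(x,y)=t+b+O(1)$. By \eqref{additive}, $(y|\xi)_x=t+b+O(1)$. The error terms here and in the next two implications do not depend on $b$. By \eqref{hyp},
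\begin{align*}
\eta\in U_x(y,\rho_G(x,y)-R)&\implies(\xi|\eta)_x\geq t+b-R-O(1),\\
\eta\in B&\implies(y|\eta)_x\geq t-O(1).
\end{align*}
Fixing $b$ large enough, we obtain
\[
U_x(y,\rho_G(x,y)-R)\subset B\subset U_x(y,t-O(1)).
\]
Lemma \ref{shadow} gives $\nu_x(B)\approx e^{-t}=r^{1/\epsilon}$, uniformly in $x$, $\xi$ and $r\leq1$.
\end{proof}

\subsection{The characterization}\label{end}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
$(2)\Rightarrow(1)$. By Lemmas \ref{lemA} and \ref{lemB}, Theorem \ref{general} applies to the $\Gamma$-invariant walk of \S\ref{walk}, and $\partial X$ is the Bowditch boundary.

$(1)\Rightarrow(2)$. Let $\{\nu_x\}$ be a $\Gamma$-equivariant conformal density of dimension $\alpha$ for some $\rho\in\mathcal D(X)$. Fix $i$, and write $e\in\Gamma\subset X$ for the identity. The measure $\nu_e$ is equivalent to all its translates, and $\Gamma$ does not fix $\xi_i$. So $\nu_e$ is not concentrated at $\xi_i$, and there is a compact set $F\subset\partial X\setminus\{\xi_i\}$ with $\nu_e(F)>0$. By proper discontinuity, $N=\#\{h\in H_i:hF\cap F\neq\emptyset\}$ is finite. No point lies in $h^{-1}F$ for more than $N$ elements $h\in H_i$.

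If $h\in B_i(a^n)$, the path from $e$ to $h$ through $(e,i,n)$ and $(h,i,n)$ shows that $\rho_X(e,h)\leq2n+1$. Hence $\rho(e,h)\leq Cn$ for all $n\geq1$, with a constant $C$. By equivariance and conformality,
\[
N\,\nu_e(\partial X)\geq\sum_{h\in B_i(a^n)}\nu_e(h^{-1}F)=\sum_{h\in B_i(a^n)}\nu_h(F)\geq\#B_i(a^n)\,e^{-\alpha Cn}\,\nu_e(F).
\]
Thus $\#B_i(r)$ is bounded by a polynomial in $r$. The ball of radius $r$ in $H_i$ for the generators $S\cap H_i$ is contained in $B_i(r)$. So $H_i$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem.
\end{proof}

\end{document}
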